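\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\Greg}{G^*\text{-}\mathrm{reg}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
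\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Endoscopic transfer and the Schr\"odinger equation]{Endoscopic transfer on real Lie algebras and the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Luo that endoscopic transfer on real Lie algebras commutes with the Fourier transform. The proof rests on conservation of the $L^2$-norm for the Schr\"odinger equation on a Cartan subalgebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a $p$-adic field, J.-L. Waldspurger (\cite{W97}) showed by a global argument that the fundamental lemma, now a theorem (\cite{Ngo,W06}), forces endoscopic transfer on Lie algebras to commute with the Fourier transform. He also treated the complex field (\cite[\S 9]{W97}). The real case is the main result of C. Chen and Z. Luo (\cite[Theorem 1.0.3]{CL}). They reduce to simply connected groups and elliptic data, compute both sides on the elliptic set with W. Rossmann's formula (\cite{Ro}), and conclude with Harish-Chandra's uniqueness theorem for tempered eigendistributions.

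This paper gives a direct proof that uses none of these three steps. It treats all groups, endoscopic data and Cartan subalgebras at once, and computes no Fourier transform of an orbital integral.

\subsubsection{Notation and conventions}

Let $G$ be a connected reductive group over $\R$ with Lie algebra $\Fg$. The same letters denote the complex points, and \emph{real} means defined over $\R$. Let $\langle\cdot,\cdot\rangle$ be any non-degenerate invariant symmetric bilinear form on $\Fg(\R)$. Put $q(X)=\frac12\langle X,X\rangle$ and $\psi(x)=e^{2\pi ix}$. The spaces $\Fg(\R)$ and $\Ft(\R)$, for $\Ft$ a real Cartan subalgebra, carry their self-dual measures, and the corresponding groups carry the associated Haar measures. For $f$ in the Schwartz space $\CS(\Fg(\R))$, put
\[
\CF f(X)=\int_{\Fg(\R)}f(X')\,\psi(\langle X,X'\rangle)\,dX'.
\]
If the form has signature $(p,n)$, its Weil constant is $\gamma_\psi(\Fg)=e^{\pi i(p-n)/4}$. Equivalently, $\CF(\psi(\pm q))=\gamma_\psi(\Fg)^{\pm1}\psi(\mp q)$ as tempered distributions.

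For $X$ in the regular semisimple set $\Fg_\reg(\R)$, with centralizer $G_X$, put $D^G(X)=|\det(\ad X|_{\Fg/\Fg_X})|$ and
\[
J_G(X,f)=D^G(X)^{1/2}\int_{G_X(\R)\backslash G(\R)}f(g^{-1}Xg)\,d\bar g .
\]
The distribution $f\mapsto J_G(X,\CF f)$ is represented by a locally integrable invariant function, smooth on $\Fg_\reg(\R)$ (\cite[Part I]{Va}). We write this function as $D^G(\cdot)^{-1/2}\,\widehat i^{\,G}(X,\cdot)$.

\subsubsection{Endoscopic transfer}

Let $\varphi:G\to G^*$ be an inner twist with $G^*$ quasi-split, and let $(H,s,\xi)$ be an endoscopic triple for $G^*$ (\cite[\S 7]{Ko84}). Let $\Delta$ be the Langlands--Shelstad transfer factor on $\Fh_{\Greg}(\R)\times\Fg_\reg(\R)$, in any normalization (\cite{LS87}, \cite[\S 2.3]{W97}). We give $\Fh$ the invariant form that agrees with the form of $\Fg$ on corresponding Cartan subalgebras (\cite[VIII.6]{W95}), and use the above notation for $H$ as well. For $Y\in\Fh_{\Greg}(\R)$, put
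\[
J_{G,H}(Y,f_G)=\sum_{X'}\Delta(Y,X')J_G(X',f_G),\qquad
J_H^\st(Y,f_H)=\sum_{Y'}J_H(Y',f_H).
\]
Here $X'$ runs over $\Fg_\reg(\R)$ modulo $G(\R)$, and $Y'$ runs over the stable class of $Y$ modulo $H(\R)$. The number of terms in the second sum is denoted by $w(Y)$. Two Schwartz functions $f_G$ and $f_H$ \emph{match} if $J_{G,H}(Y,f_G)=J_H^\st(Y,f_H)$ for all such $Y$.

\subsubsection{Compatibility with the Fourier transform}

\begin{defin}
For $Y\in\Fh_{\Greg}(\R)$ and $X\in\Fg_\reg(\R)$, put
\begin{align*}
D_{G,H}(Y,X)&=\gamma_\psi(\Fg)\sum_{X'}\Delta(Y,X')\,\widehat i^{\,G}(X',X),\\
\widetilde D_{G,H}(Y,X)&=\gamma_\psi(\Fh)\sum_{Y',\,Y''}w(Y'')^{-1}\Delta(Y'',X)\,\widehat i^{\,H}(Y',Y''),
\end{align*}
where $X'$ and $Y'$ are as above, and $Y''$ runs over $\Fh_{\Greg}(\R)$ modulo $H(\R)$.
\end{defin}

\begin{thm}[{\cite[Theorem 1.0.3]{CL}}]\label{thm:main}
For all $Y\in\Fh_{\Greg}(\R)$ and $X\in\Fg_\reg(\R)$,
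\[
D_{G,H}(Y,X)=\widetilde D_{G,H}(Y,X).
\]
\end{thm}

We obtain this identity from the following statement, which in \cite{CL} is its corollary.

\begin{thm}\label{thm:match}
If $f_G$ and $f_H$ match, then $\gamma_\psi(\Fg)\CF f_G$ and $\gamma_\psi(\Fh)\CF f_H$ match.
\end{thm}

The case $H=G^*$, $f_H=0$ says that $\CF$ preserves the space of Schwartz functions whose stable orbital integrals vanish. By duality, the Fourier transform of a stable tempered distribution is stable.

The proof has three steps.
\begin{itemize}
\item The operator $\gamma_\psi(\Fg)\CF$ factors as $\psi(q)\circ P_1\circ\psi(q)$, where $P_t$ is the Schr\"odinger propagator. Multiplication by $\psi(q)$ clearly preserves matching, so only $P_t$ needs attention.
\item If $f_G$ and $f_H$ match, then $J_{G,H}(\cdot,P_tf_G)-J_H^\st(\cdot,P_tf_H)$ vanishes at $t=0$ and solves the Schr\"odinger equation on each Cartan subalgebra of $\Fh$, away from the root hyperplanes.
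\item No mass is created at these hyperplanes, by induction starting from the most split Cartan subalgebra. So the $L^2$-norm of the solution stays zero.
\end{itemize}
Apart from the definition of $\Delta$ and standard structure theory, the only input is Harish-Chandra's description of orbital integrals on a Cartan subalgebra (Theorem \ref{thm:HC}). The existence of transfer for general functions (\cite[Theorem 1.0.1]{CL}) is neither used nor reproved.

The idea of passing through the Weil representation (\cite{We}) is due to M. Vergne (\cite{Ve}), who used it to give a short proof of Rossmann's formula. We apply it to the difference of the two sides of the transfer, on all Cartan subalgebras. The Weil representation is also used to compare orbital integrals in relative settings, for instance by R. Beuzart-Plessis (\cite{BP}) and by Z. Mao and C. Wan (\cite{MW}).

Our analysis at the hyperplanes is a first-order version of the one in D. Shelstad's proof of transfer for real groups (\cite{Sh79,Sh82}). It requires a comparison of $\Delta$ on adjacent Cartan subalgebras, Lemma \ref{lem:Delta}(3). This is the Lie algebra form of a special case of Langlands--Shelstad descent (\cite[Theorem 1.6.A]{LS90}; see also \cite{Ka}), and we prove it directly. Such a comparison is needed in the approach of \cite{CL} too, in order to pass from differential equations on $\Fg_\reg(\R)$ to equations between distributions on $\Fg(\R)$.

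\subsubsection{Organization}

Section \ref{sec:transfer} establishes the boundary conditions satisfied by $J_{G,H}$ and $J_H^\st$. Section \ref{sec:identity} proves uniqueness for the Schr\"odinger equation under these conditions, and then Theorems \ref{thm:match} and \ref{thm:main}.

\section{Endoscopic transfer}\label{sec:transfer}

\subsection{Endoscopic datum and transfer factors}

In this subsection we recall the definition of $\Delta$ and determine its behavior near a root hyperplane.

\subsubsection{Admissible embeddings}

Identify $G$ with $G^*$ over $\C$ by means of $\varphi$. The complex conjugations $\sigma$ of $G$ and $\sigma^*$ of $G^*$ satisfy $\sigma=\Int(u)\circ\sigma^*$ for some $u$ in the simply connected cover $G_\ssc$ of the derived group. Fix a $\sigma^*$-stable pinning with Borel pair $(\BB,\BT)$. The endoscopic triple provides a complex isomorphism $\eta:\BT_H\to\BT$ from a maximal torus of $H$. We view $s$ as a homomorphism $X_*(\BT)\to\C^\times$. The roots of $H$ are then the roots $\beta$ of $G$ with $s(\beta^\vee)=1$.

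Let $T$ be a real maximal torus of $H$. An \emph{admissible embedding} of $T$ is a complex homomorphism
\[
\iota=\Int(y)\circ\eta\circ\Int(h):T\longrightarrow G,\qquad y\in G_\ssc,\quad h\in H,\quad hTh^{-1}=\BT_H .
\]
These embeddings form one Galois-stable $G$-conjugacy class, and they are isometric on Lie algebras. They pull the roots of $G$ back to a Galois-stable set $R(T)$, which contains the set $R_H(T)$ of roots of $H$. The $G^*$-regular elements of $\Ft(\R)$ form the set $\Ft^\circ$ on which no root in $R(T)$ vanishes.

For $Y\in\Ft^\circ$, an admissible embedding $\iota$ is determined by $\iota Y$. In particular $\iota$ is real as soon as $\iota Y$ is. We have $\Delta(Y,X)\ne0$ exactly when $X=\iota Y$ for some such $\iota$, and we then call $Y$ and $X$ \emph{related}. Hence
\begin{equation}\label{eq:sum}
J_{G,H}(Y,f)=\sum_{\iota}\Delta(Y,\iota Y)\,J_G(\iota Y,f),\qquad Y\in\Ft^\circ,
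\end{equation}
where $\iota$ runs over the finitely many $G(\R)$-classes of real admissible embeddings of $T$.

A point $Y_0\in\Ft(\R)$ is \emph{semiregular} if exactly one pair of roots $\pm\alpha\in R(T)$ vanishes at it. Then $\alpha$ is real ($\sigma\alpha=\alpha$) or imaginary ($\sigma\alpha=-\alpha$). We write $r_\alpha$ for the reflection in $\alpha$, and $\partial_\alpha$ for the derivative along whichever of $\alpha^\vee$, $i\alpha^\vee$ lies in $\Ft(\R)$. For imaginary $\alpha$ we put $\epsilon(Y)=\sgn(\alpha(Y)/i)$. We use the same notation in $\Fg$. An imaginary root of $G$ or $H$ is \emph{compact} or \emph{noncompact} according as the simple three-dimensional real subalgebra attached to it is $\mathfrak{su}_2$ or $\mathfrak{sl}_2(\R)$.

\begin{lem}\label{lem:rankone}
Let $Y_0\in\Ft(\R)$ be semiregular, and let $X_0\in\Fg(\R)$ be its image under some admissible embedding. Put $\Fm_1=[\Fg_{X_0},\Fg_{X_0}]$. Then $\iota\mapsto\iota(\alpha^\vee)$ identifies the real admissible embeddings of $T$ that send $Y_0$ to $X_0$ with the elements $E\in\Fm_1$ that have eigenvalues $0,\pm2$ on $\Fm_1$ and satisfy $\sigma E=E$ if $\alpha$ is real, $\sigma E=-E$ if $\alpha$ is imaginary.
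\end{lem}

\begin{proof}
The admissible embeddings with $\iota Y_0=X_0$ form one Galois-stable $G_{X_0}$-orbit. They map $\ker\alpha$ to the center of $\Fg_{X_0}$, so they have a common restriction to $\ker\alpha$, and this restriction is real. They are therefore determined by $E=\iota(\alpha^\vee)$, which runs over the conjugacy class of a coroot in $\Fm_1$. The condition on $\sigma E$ says that $\iota$ is real on the line $\C\alpha^\vee$.
\end{proof}

\subsubsection{The transfer factor}

Let $X=\iota Y$ be related to $Y$, with $y$ as above, and let $S$ be the centralizer of $X$ in $G_\ssc$. Choose $x\in G_\ssc$ with $x\BT_\ssc x^{-1}=S$, and order the roots of $S$ by $x\BB x^{-1}$. Let $\omega$ be the Weyl group element represented by $x^{-1}u\sigma^*(x)$, and let $n(\omega)\in G_\ssc$ be its Tits lift. Choose $a$-data, that is, numbers $a_\beta\in\C^\times$ with $a_{-\beta}=-a_\beta$ and $a_{\sigma\beta}=\overline{a_\beta}$. Put
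\begin{equation}\label{eq:c}
c=\Big(\prod_{\beta>0,\ \sigma\beta<0}\beta^\vee(a_\beta)\Big)\cdot x\,n(\omega)\,\sigma^*(x)^{-1}u^{-1}\ \in S,
\qquad
\Delta_{\mathrm{II}}=\prod_{\pm\beta}\sgn\frac{\beta(X)}{a_\beta}.
\end{equation}
The last product is over the pairs of imaginary roots that do not come from $H$.

Fix a related base pair $(\bar Y,\bar X)$, with data $\bar y,\bar S,\bar c$; if there is none, then $\Delta=0$. Let
\[
U=(S\times\bar S)/\{(z,z^{-1}):z\in Z(G_\ssc)\}.
\]
Pulling $s$ back along the complex homomorphism $U\to\BT$, $(b,\bar b)\mapsto y^{-1}by\cdot\bar y^{-1}\bar b\bar y$, gives a Galois-invariant character $s_U$ of $X_*(U)$. The pair $(c,\bar c^{-1})$ is a $1$-cocycle in $U$, and
\begin{equation}\label{eq:Delta}
\Delta(Y,X)=C\cdot\Delta_{\mathrm{II}}\cdot\big\langle(c,\bar c^{-1}),s_U\big\rangle .
\end{equation}
Here the bracket is the Tate--Nakayama pairing, and $C\neq0$ depends only on the data of the base pair and the normalization.

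This is the definition of \cite[\S\S 2.3, 3.2--3.4]{LS87} and \cite[\S 2.3]{W97}, with $\Delta_{\mathrm I}$ and $\Delta_{\mathrm{III}}$ multiplied together. Indeed, choose $k\in G_\ssc$ with $\Ad(k)X\in\Fg^*(\R)$. Then $kck^{-1}=\lambda v^{-1}$, where $\lambda$ is the splitting cocycle defining $\Delta_{\mathrm I}$, formed with $kx$, and $v=ku\sigma^*(k)^{-1}$ is the cochain defining $\Delta_{\mathrm{III}}$. By the same references, \eqref{eq:Delta} does not depend on the choices made, in particular on $x$ and the $a$-data. It depends on $Y$ only through its stable class.

\begin{lem}\label{lem:Delta}
Let $\iota$ be a real admissible embedding of $T$. The function $Y\mapsto\Delta(Y,\iota Y)$ on $\Ft^\circ$ is locally constant and takes finitely many values. Let $Y_0\in\Ft(\R)$ be semiregular, with root $\alpha$.
\begin{enumerate}
\item If $\alpha$ is imaginary and not in $R_H(T)$, then $\Delta(Y,\iota Y)$ is a constant multiple of $\epsilon(Y)$ near $Y_0$. Otherwise it is constant near $Y_0$.
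\item If $\alpha$ is imaginary and not in $R_H(T)$, and $\iota\alpha$ is noncompact, then $\Delta(Y,\iota r_\alpha Y)=-\Delta(Y,\iota Y)$.
\item Suppose that $\alpha\in R_H(T)$. Let $\iota'$ be a real admissible embedding of a real maximal torus $T'\subset H_{Y_0}$, with $\iota'Y_0=\iota Y_0$. Then $\Delta(Y,\iota Y)=\Delta(Y',\iota'Y')$ for $Y\in\Ft^\circ$ and $Y'\in\Ft'^\circ$ near $Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If the $a$-data are kept fixed, only $\Delta_{\mathrm{II}}$ varies with $Y$. This gives the first assertion and (1).

For the rest, write $\alpha$ also for $\iota\alpha$, and put $X_0=\iota Y_0$. Let $M$ be the centralizer of $X_0$ in $G_\ssc$. Its derived group $M_1$ is a real form of $\SL_2$, and $S\cap M_1=\alpha^\vee(\C^\times)$.

(2) Identify $(M_1,S\cap M_1)$ with $(\SL_2,\mathrm{SO}_2)$ over $\R$. The element $g=\mathrm{diag}(i,-i)$ induces $r_\alpha$ on $S$, and $\sigma(g)^{-1}g=\alpha^\vee(-1)$. Replace $X,x,y$ by $\Ad(g)X,gx,gy$, and transport the $a$-data by $g$. Then $\Delta_{\mathrm{II}}$ and $\omega$ are unchanged, while $c$ becomes $gc\,\sigma(g)^{-1}$. Transported back by $\Int(g)^{-1}$, this is $c\,\alpha^\vee(-1)$. So $\Delta$ is multiplied by the pairing of the cocycle $\alpha^\vee(-1)$ with $s_U$, which is $s(\alpha^\vee)$. This number is $\pm1$ because $\sigma\alpha^\vee=-\alpha^\vee$, and it is not $1$ because $\alpha$ is not a root of $H$.

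(3) Primes denote the objects attached to $\iota'$. Choose $l\in H_{Y_0}$ with $lT'l^{-1}=T$. The admissible embeddings $\iota'$ and $\iota\circ\Int(l)$ agree at $Y_0$, so $\iota'=\Int(m)\circ\iota\circ\Int(l)$ for some $m\in M_1$. We may thus take $y'=my$ and $x'=mx$. We choose $x$ so that $\alpha$ is simple.

Consider the real tori
\[
A=M/M_1,\qquad U_0=(A\times\bar S)/\{(z,z^{-1}):z\in Z(G_\ssc)\}.
\]
Both $U$ and $U'$ map onto $U_0$ over $\R$, with kernel the image of the coroot of $M$. Since $s(\alpha^\vee)=1$, the characters $s_U$ and $s_{U'}$ descend to $X_*(U_0)$. They give the same character there, because $y'=my$ and $\Int(m)$ is trivial on $A$.

Now take $a_\beta=\beta(\iota Y)$ for $S$, and $a_\beta=\beta(\iota'Y')$ for $S'$. Then $\Delta_{\mathrm{II}}=1$ in both cases. By functoriality of the pairing, $\Delta(Y,\iota Y)$ and $\Delta(Y',\iota'Y')$ are the values of one function on the group of $1$-cocycles of $U_0$, at the images of $(c,\bar c^{-1})$ and $(c',\bar c^{-1})$. This function is locally constant, since the coboundaries form an open subgroup. So it suffices to show that $c$ and $c'$ have the same limit in $A$ as $Y,Y'\to Y_0$. We compare the two factors of \eqref{eq:c} in turn, moving all roots to $\BT$ by $x$ and $x'$.

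We have
\[
x'^{-1}u\sigma^*(x')=x^{-1}\big(m^{-1}\sigma(m)\big)x\cdot x^{-1}u\sigma^*(x),
\]
so $\omega'$ is $\omega$ or $r_\alpha\omega$. As $\alpha$ is simple, $n(r_\alpha\omega)=n(r_\alpha)^{\pm1}n(\omega)$, and $x\,n(r_\alpha)\,x^{-1}\in M_1$. Hence
\[
x'n(\omega')\sigma^*(x')^{-1}u^{-1}
=m\cdot x\,n(\omega')\sigma^*(x)^{-1}u^{-1}\cdot\sigma(m)^{-1}
\equiv x\,n(\omega)\sigma^*(x)^{-1}u^{-1}\pmod{M_1}.
\]
Thus the second factors agree in $A$.

In the first factor, the term $\beta=\alpha$, if present, is trivial in $A$. The remaining terms are indexed by
\[
I(\omega)=\{\beta>0:\ \beta\ne\alpha,\ (\omega\sigma^*)^{-1}\beta<0\}
\]
for $c$, and by $I(\omega')$ for $c'$. In both cases the term indexed by $\beta$ tends to the same element $\beta^\vee(\beta(X_0))$ of $A$. This element is unchanged when $\beta$ is replaced by $r_\alpha\beta$. Finally $I(r_\alpha\omega)=r_\alpha I(\omega)$, because $r_\alpha$ permutes the positive roots other than $\alpha$. So the first factors have the same limit.
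\end{proof}

\subsection{Orbital integrals}

For an open subset $\Omega$ of a real vector space, let $\CS(\Omega)$ be the Fr\'echet space of smooth functions $\Phi$ on $\Omega$ such that $p\cdot\partial\Phi$ is bounded for every polynomial $p$ and every differential operator $\partial$ with constant coefficients. Such a function and its derivatives are Lipschitz on convex subsets of $\Omega$. In our situation they therefore have one-sided limits at semiregular points. We say that there is \emph{no jump} if the two limits agree. Let $\Box_\Fg$ and $\Box_\Ft$ be the Laplacians of the form on $\Fg(\R)$ and $\Ft(\R)$.

The following facts are due to Harish-Chandra (\cite{HC57,HC64}; see \cite[Part I, \S 3]{Va} and \cite{Bo}).

\begin{thm}\label{thm:HC}
Let $\Ft$ be a real Cartan subalgebra of $\Fg$.
\begin{enumerate}
\item The map $f\mapsto J_G(\cdot,f)$ is continuous from $\CS(\Fg(\R))$ to $\CS(\Ft_\reg(\R))$, and $J_G(\cdot,\Box_\Fg f)=\Box_\Ft J_G(\cdot,f)$.
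\end{enumerate}
Let $X_0\in\Ft(\R)$ be semiregular with root $\alpha$, and let $J$ be the restriction of $J_G(\cdot,f)$ to $\Ft_\reg(\R)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $\alpha$ is real, then $J$ extends smoothly across $X_0$. We denote its value there by $J_G(X_0,f)$.
\item If $\alpha$ is compact imaginary, then $\epsilon J$ extends smoothly across $X_0$ and vanishes at $X_0$.
\item If $\alpha$ is noncompact imaginary, then $\partial_\alpha(\epsilon J)$ has no jump at $X_0$, and
\[
\lim_{X\to X_0}\big(J(X)+J(r_\alpha X)\big)=d\cdot J_G(X_0,f).
\]
Here $J_G(X_0,f)$ is given by \textup{(2)} on a Cartan subalgebra of $\Fg_{X_0}$ whose roots are real, and $d=2$ if $r_\alpha$ is realized in $G_{X_0}(\R)$, $d=1$ otherwise.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (4) consists of the jump relations of orders one and zero. The jump of order one is a multiple of the derivative of $J_G$ along a real coroot, which vanishes by symmetry. The constant in order zero can be checked in $[\Fg_{X_0},\Fg_{X_0}](\R)\simeq\mathfrak{sl}_2(\R)$. With self-dual measures, $|\alpha(X)|\,d\bar g$ is the same multiple of the measure $dX/dq$ on elliptic and on hyperbolic orbits. The relation then says that the integrals over the two-sheeted and the one-sheeted hyperboloids both tend to the integral over the cone.
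\end{rmk}

\subsection{Boundary conditions}

We now show that the two sides of the transfer behave in the same way at semiregular points.

\begin{defin}
A stably invariant function $\Phi$ on $\Fh_{\Greg}(\R)$ satisfies the \emph{boundary conditions} if, for every real maximal torus $T\subset H$, its restriction to $\Ft^\circ$ lies in $\CS(\Ft^\circ)$ and has the following properties at every semiregular $Y_0\in\Ft(\R)$, with root $\alpha$.
\begin{itemize}
\item[(A)] If $\alpha$ is real or $\alpha\notin R_H(T)$, then $\Phi$ and $\partial_\alpha\Phi$ have no jump at $Y_0$.
\item[(B)] If $\alpha$ is a noncompact imaginary root of $H$, and $T'$ is a real maximal torus of $H_{Y_0}$ whose roots in $H_{Y_0}$ are real, then both one-sided limits of $\Phi$ at $Y_0$ in $\Ft^\circ$ equal its limit at $Y_0$ in $\Ft'^\circ$.
\end{itemize}
\end{defin}

\begin{pro}\label{pro:boundary}
For all Schwartz functions $f_G$ and $f_H$, the functions $J_{G,H}(\cdot,f_G)$ and $J_H^\st(\cdot,f_H)$ satisfy the boundary conditions.
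\end{pro}

\begin{proof}
We begin with $J_{G,H}$, and abbreviate $J_G(\cdot,f_G)$ to $J$. The sum \eqref{eq:sum} lies in $\CS(\Ft^\circ)$ by Lemma \ref{lem:Delta} and Theorem \ref{thm:HC}(1).

\emph{Real roots.} Every term of \eqref{eq:sum} is smooth across $Y_0$, by Lemma \ref{lem:Delta}(1) and Theorem \ref{thm:HC}(2).

\emph{Imaginary roots outside $H$.} Near $Y_0$, the term indexed by $\iota$ is a constant multiple of $F(Y)=\epsilon(Y)J(\iota Y)$. If $\iota\alpha$ is compact, then $F$ is smooth. By Lemma \ref{lem:Delta}(2), the remaining terms come in pairs $\iota\neq\iota r_\alpha$, and each pair contributes a constant multiple of $F(Y)+F(r_\alpha Y)$. This function is even under $r_\alpha$, so it has no jump. Its normal derivative is $(\partial_\alpha F)(Y)-(\partial_\alpha F)(r_\alpha Y)$, which tends to $0$ by Theorem \ref{thm:HC}(4). This completes (A).

\emph{Noncompact imaginary roots of $H$.} Group the terms of \eqref{eq:sum}, for $T$ and for $T'$, by the $G(\R)$-class of $X_0=\iota Y_0$. The terms belonging to $X_0$ are indexed by the $G_{X_0}(\R)$-classes of real admissible embeddings sending $Y_0$ to $X_0$. Since $T$ and $T'$ are conjugate in $H_{Y_0}$, Lemma \ref{lem:rankone} applies to both tori.

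If $\Fm_1(\R)\simeq\mathfrak{su}_2$, there is no term for $T'$, and the terms for $T$ tend to $0$ by Theorem \ref{thm:HC}(3).

If $\Fm_1(\R)\simeq\mathfrak{sl}_2(\R)$, the embeddings of $T'$ form a one-sheeted hyperboloid, hence a single class. Those of $T$ form a two-sheeted hyperboloid. Their classes are represented by $\iota$ and $\iota r_\alpha$, which are conjugate exactly when $d=2$. By Lemma \ref{lem:Delta}(3), all the transfer factors involved have one value $\delta$ near $Y_0$. The contribution of $X_0$ on $\Ft^\circ$ is therefore
\[
\delta\, d^{-1}\big(J(\iota Y)+J(\iota r_\alpha Y)\big).
\]
By Theorem \ref{thm:HC}(4) it tends to $\delta J_G(X_0,f_G)$, which is also the limit of the contribution on $\Ft'^\circ$. This proves (B).

Finally, $J_H^\st$ is the function $J_{H,H}$ for the trivial endoscopic triple of $H$, with $\Delta=1$ on related pairs. So it satisfies the conditions when $\alpha\in R_H(T)$. When $\alpha\notin R_H(T)$, the point $Y_0$ is regular in $\Fh$, and $J_H^\st(\cdot,f_H)$ is smooth near it.
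\end{proof}

\section{Waldspurger's identity}\label{sec:identity}

\subsection{Uniqueness for the Schr\"odinger equation}

\begin{pro}\label{pro:unique}
Let $(\Phi_t)_{t\in\R}$ be a family of functions satisfying the boundary conditions. Suppose that, for every real maximal torus $T\subset H$, the map $t\mapsto\Phi_t|_{\Ft^\circ}\in\CS(\Ft^\circ)$ is continuously differentiable and
\[
4\pi i\,\partial_t\Phi_t=\Box_\Ft\Phi_t\quad\text{on }\Ft^\circ .
\]
If $\Phi_0=0$, then $\Phi_t=0$ for all $t$.
\end{pro}

\begin{proof}
We use descending induction on the split rank. Fix $T$, and assume that every $\Phi_t$ vanishes on all Cartan subalgebras of larger split rank. For the largest split rank this assumption is empty.

We claim that $\Phi_t|_{\Ft^\circ}$ tends to $0$ at every semiregular point $Y_0$ whose root $\alpha$ is an imaginary root of $H$. If $\alpha$ is noncompact, this follows from (B), because $T'$ has larger split rank than $T$. The general case reduces to this one. Since $H$ is quasi-split, it has a real Kostant section (see \cite{Ko99}). This provides an element of $\Fh(\R)$, with centralizer of minimal dimension, whose semisimple part $Y_1$ is $H(\C)$-conjugate to $Y_0$. Its nilpotent part is nonzero, so $[\Fh_{Y_1},\Fh_{Y_1}](\R)\simeq\mathfrak{sl}_2(\R)$. By Lemma \ref{lem:rankone} with $G=H$, some $h\in H$ sends $Y_0$ to $Y_1$ and induces a real embedding of $T$. This embedding carries $\alpha$ to a noncompact root, and it preserves the split rank and the values of $\Phi_t$. The claim follows.

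Now consider the real vector field $V=\operatorname{Im}(\overline{\Phi_t}\,\nabla\Phi_t)$ on $\Ft^\circ$, where the gradient is taken with respect to $\langle\cdot,\cdot\rangle$. Whatever the signature of the form, the equation gives
\[
2\pi\,\partial_t|\Phi_t|^2=\operatorname{Im}(\overline{\Phi_t}\,\Box_\Ft\Phi_t)=\operatorname{div}V .
\]
The real and imaginary roots vanish on hyperplanes, which cut $\Ft(\R)$ into finitely many convex chambers. The other roots vanish in codimension two, so a generic segment in a chamber lies in $\Ft^\circ$. Hence $V$ extends to a rapidly decreasing Lipschitz field on each closed chamber, and the divergence theorem applies there. It expresses $\int\operatorname{div}V$ as a sum, over the hyperplanes $\ker\alpha$, of integrals of the jump of $\alpha(V)$.

Since $\alpha^\vee$ is orthogonal to $\ker\alpha$, the function $\alpha(V)$ is a constant multiple of $\operatorname{Im}(\overline{\Phi_t}\,\partial_\alpha\Phi_t)$. Almost every point of the hyperplane is semiregular, and at such a point the jump is zero. This follows from the claim if $\alpha$ is an imaginary root of $H$, and from (A) otherwise. Therefore
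\[
\frac{d}{dt}\int_{\Ft^\circ}|\Phi_t|^2=0 .
\]
As $\Phi_0=0$, every $\Phi_t$ vanishes on $\Ft^\circ$.
\end{proof}

\subsection{The Fourier transform preserves matching}

\begin{proof}[Proof of Theorem \ref{thm:match}]
On $\CS(\Fg(\R))$, put $P_t=\CF^{-1}\circ\psi(tq)\circ\CF$, where functions act by multiplication. Define $P_t$ on $\CS(\Fh(\R))$ in the same way. The map $t\mapsto P_tf$ is smooth with values in the Schwartz space. Since $\CF\Box_\Fg=-8\pi^2q\,\CF$, we have
\begin{equation}\label{eq:schr}
4\pi i\,\partial_tP_tf=\Box_\Fg P_tf .
\end{equation}
The identity $\langle X,X'\rangle=q(X)+q(X')-q(X-X')$ gives $\CF f=\psi(q)\cdot\big(\psi(-q)*(\psi(q)f)\big)$. Convolution with $\psi(-q)$ is the operator $\gamma_\psi(\Fg)^{-1}P_1$, because $\CF(\psi(-q))=\gamma_\psi(\Fg)^{-1}\psi(q)$. Thus
\begin{equation}\label{eq:factor}
\gamma_\psi(\Fg)\,\CF=\psi(q)\circ P_1\circ\psi(q),
\end{equation}
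and likewise for $\Fh$.

Multiplication by $\psi(q)$ preserves matching, since $q$ is invariant and takes equal values on related elements. To treat $P_t$, let $f_G$ and $f_H$ match, and put
\[
\Phi_t=J_{G,H}(\cdot,P_tf_G)-J_H^\st(\cdot,P_tf_H).
\]
Then $\Phi_0=0$, and each $\Phi_t$ satisfies the boundary conditions by Proposition \ref{pro:boundary}. In \eqref{eq:sum} the embeddings are isometric and the transfer factors are locally constant. So \eqref{eq:schr} and Theorem \ref{thm:HC}(1) give the remaining hypotheses of Proposition \ref{pro:unique}. Hence $\Phi_1=0$, which means that $P_1f_G$ and $P_1f_H$ match. The theorem follows from \eqref{eq:factor}.
\end{proof}

\subsection{The identity of kernels}

It remains to apply Theorem \ref{thm:match} to functions supported near one regular orbit. For these, a matching function can be written down.

\begin{proof}[Proof of Theorem \ref{thm:main}]
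Fix $X\in\Fg_\reg(\R)$. Let $Y_1,\dots,Y_r$, with $r\geq0$, represent the $H(\R)$-classes related to $X$. Let $\iota_j$ be the admissible embedding with $\iota_jY_j=X$. Choose a ball $\Omega$ about $X$ in $\Fg_X(\R)\cap\Fg_\reg$, so small that no two of its points are $G(\C)$-conjugate, and let $\phi\in C_c^\infty(\Omega)$.

Conjugation identifies $(G_X(\R)\backslash G(\R))\times\Omega$ with an open subset of $\Fg(\R)$. So there is a smooth function $f_G$, with compact support in this subset, such that $J_G(\cdot,f_G)=\phi$ on $\Omega$. In the same way, choose $f_j$ on $\Fh(\R)$, supported on the $H(\R)$-conjugates of $\iota_j^{-1}\Omega$, with $J_H(\cdot,f_j)=\phi\circ\iota_j$ on $\iota_j^{-1}\Omega$. Weyl's integration formula gives
\begin{align*}
J_G(X',\CF f_G)&=\int_\Omega\widehat i^{\,G}(X',Z)\,\phi(Z)\,dZ,\\
J_H(Y',\CF f_j)&=\int_\Omega\widehat i^{\,H}(Y',\iota_j^{-1}Z)\,\phi(Z)\,dZ .
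\end{align*}

We claim that $f_G$ matches
\[
f_H=\sum_j w(Y_j)^{-1}\Delta(Y_j,X)\,f_j .
\]
Both $J_{G,H}(Y,f_G)$ and $J^\st_H(Y,f_H)$ vanish unless $Y$ is related to some $Z\in\Omega$. Recall that an admissible embedding is determined by its value at one $G^*$-regular element. It follows that the $\iota_j^{-1}Z$ represent the $H(\R)$-classes related to $Z$, and that $\iota_j^{-1}Z$ and $\iota_k^{-1}Z$ are stably conjugate exactly when $Y_j$ and $Y_k$ are. At $Y=\iota_j^{-1}Z$, the stable orbital integral of $f_H$ is thus a sum of $w(Y_j)$ equal terms, and
\[
J_H^\st(Y,f_H)=\Delta(Y_j,X)\,\phi(Z)=\Delta(Y,Z)\,\phi(Z)=J_{G,H}(Y,f_G).
\]
The middle equality holds because $\Delta(\iota_j^{-1}Z,Z)$ is constant on $\Omega$, by Lemma \ref{lem:Delta}. This proves the claim.

For any $Y\in\Fh_{\Greg}(\R)$, Theorem \ref{thm:match} now gives
\[
\int_\Omega D_{G,H}(Y,Z)\,\phi(Z)\,dZ
=\gamma_\psi(\Fh)\int_\Omega\sum_{Y',\,j}\frac{\Delta(Y_j,X)}{w(Y_j)}\,\widehat i^{\,H}(Y',\iota_j^{-1}Z)\,\phi(Z)\,dZ,
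\]
where $Y'$ runs over the stable class of $Y$ modulo $H(\R)$. The two kernels are continuous in $Z$, and $\phi$ is arbitrary, so they agree at $Z=X$. This is the identity $D_{G,H}(Y,X)=\widetilde D_{G,H}(Y,X)$.
\end{proof}

\begin{thebibliography}{HC64}

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{A new proof of the Jacquet--Rallis fundamental lemma}, Duke Math. J. \textbf{170} (2021), 2805--2814.

\bibitem[Bo]{Bo} A. Bouaziz, \emph{Int\'egrales orbitales sur les alg\`ebres de Lie r\'eductives}, Invent. Math. \textbf{115} (1994), 163--207.

\bibitem[CL]{CL} C. Chen and Z. Luo, \emph{Fourier transform and endoscopic transfer on real Lie algebras}, arXiv:2508.04060.

\bibitem[HC57]{HC57} Harish-Chandra, \emph{Fourier transforms on a semisimple Lie algebra I}, Amer. J. Math. \textbf{79} (1957), 193--257.

\bibitem[HC64]{HC64} Harish-Chandra, \emph{Some results on an invariant integral on a semisimple Lie algebra}, Ann. of Math. \textbf{80} (1964), 551--593.

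\bibitem[Ka]{Ka} T. Kaletha, \emph{Decomposition of splitting invariants in split real groups}, arXiv:1001.0347.

\bibitem[Ko84]{Ko84} R. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. \textbf{51} (1984), 611--650.

\bibitem[Ko99]{Ko99} R. Kottwitz, \emph{Transfer factors for Lie algebras}, Represent. Theory \textbf{3} (1999), 127--138.

\bibitem[LS87]{LS87} R. Langlands and D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987), 219--271.

\bibitem[LS90]{LS90} R. Langlands and D. Shelstad, \emph{Descent for transfer factors}, The Grothendieck Festschrift, Vol. II, Birkh\"auser, 1990, 485--563.

\bibitem[MW]{MW} Z. Mao and C. Wan, \emph{A relative trace formula for the orthogonal Gan--Gross--Prasad model and the proof of its fundamental lemma}, arXiv:2611.12724.

\bibitem[Ng]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

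\bibitem[Ro]{Ro} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. \textbf{48} (1978), 207--220.

\bibitem[Sh79]{Sh79} D. Shelstad, \emph{Characters and inner forms of a quasi-split group over $\R$}, Compositio Math. \textbf{39} (1979), 11--45.

\bibitem[Sh82]{Sh82} D. Shelstad, \emph{$L$-indistinguishability for real groups}, Math. Ann. \textbf{259} (1982), 385--430.

\bibitem[Va]{Va} V. S. Varadarajan, \emph{Harmonic analysis on real reductive groups}, Lecture Notes in Math. \textbf{576}, Springer, 1977.

\bibitem[Ve]{Ve} M. Vergne, \emph{On Rossmann's character formula for discrete series}, Invent. Math. \textbf{54} (1979), 11--14.

\bibitem[W95]{W95} J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques}, J. Reine Angew. Math. \textbf{465} (1995), 41--99.

\bibitem[W97]{W97} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. \textbf{105} (1997), 153--236.

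\bibitem[W06]{W06} J.-L. Waldspurger, \emph{Endoscopie et changement de caract\'eristique}, J. Inst. Math. Jussieu \textbf{5} (2006), 423--525.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
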